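# A short proof of the Dubédat–Falconet invariance theorem for Liouville quantum gravity growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubédat and Falconet introduced a generator for the boundary field of a Loewner growth driven by Gaussian multiplicative chaos. They proved that an explicit σ-finite measure satisfies its invariance equation, and they computed the associated nonsymmetric Dirichlet form. We give a short proof of both results. We root the chaos at the growth point and keep the field inside the disk, where it is smooth. The proof then reduces to one rational identity and three finite-dimensional integrations by parts. We also show that their four sufficient conditions on the parameters are necessary.

## 1. Introduction

### 1.1 Setting

Let $\mathbb D$ be the unit disk and $\mathbb U$ the unit circle, with points $w=e^{i\theta}$. Write $(g,u)=\int_{\mathbb D}gu$ for the area integral, and put
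$$g^*(w)=\frac1{2\pi}\int_{\mathbb D}g(z)\operatorname{Re}\frac{w+z}{w-z}\,d^2z .$$
We use two operators on functions on $\mathbb U$. Harmonic conjugation $p\mapsto\tilde p$ multiplies $e^{in\theta}$ by $-i\operatorname{sgn}n$. The operator $\Lambda$ multiplies $e^{in\theta}$ by $|n|$; it is denoted $-\partial_nH$ in [DF].

**The field and the chaos.** Let $X$ be the centred Gaussian harmonic function on $\mathbb D$ with covariance
$$C(z,y)=-2\log|1-\bar zy|.$$
Its boundary value is the log-correlated field on $\mathbb U$. Let $X_\varepsilon$ be a mollification of this boundary value. Fix $\xi\in(0,1)$, and let $M$ be the chaos measure, that is, the limit of
$$M_\varepsilon(dw)=\exp\big(-\xi X_\varepsilon(w)-\tfrac12\xi^2\,\mathbb E[X_\varepsilon(w)^2]\big)\,d\theta .$$
Fix $\alpha,\chi,\beta,c\in\mathbb R$ and put $\tau=2\pi c$. The measure $\rho=\rho_c$ on harmonic functions $h=m+X$, and the driving measure $\mu=e^{-\xi h}$, are defined by
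$$\int\Phi\,d\rho=\int_{\mathbb R}e^{-\tau m}\,\mathbb E\,\Phi(m+X)\,dm,\qquad \mu=e^{-\xi m}M .$$
We write $|\mu|$ for the total mass of $\mu$.

**Test functionals.** These are the functions
$$G(h)=\psi\big((g_1,h),\dots,(g_n,h)\big),\qquad g_j\in C_c^\infty(\mathbb D),\quad (g_1,1)\neq0,$$
where $\psi$ is smooth and its derivatives of orders $0,1,2$ are $O(e^{-R|x|})$ for every $R$. This includes all $\psi\in C_c^\infty(\mathbb R^n)$. The requirement that some $g_j$ have nonzero mean is the integrability hypothesis of [DF]. The boundary gradient of $G$ is $DG=\sum_j\psi_j\,g_j^*$, where subscripts on $\psi$ denote partial derivatives.

**The generator.** Put $L_\mu(z)=\int z\frac{w+z}{w-z}\,\mu(dw)$ and $D_\mu g=2\operatorname{Re}\partial_z(L_\mu g)$. The generator of [DF, Definition 5] is
$$
\begin{aligned}
\mathcal LG={}&\sum_j\psi_j\Big[(D_\mu g_j,h)-2\pi\alpha\int g_j^*\,d\mu+\chi\,(g_j,\operatorname{Re}L_\mu')-\beta\int g_j^*\,d\theta\Big]\\
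&+2\pi^2\sum_{i,j}\psi_{ij}\int g_i^*g_j^*\,d\mu .
\end{aligned}\tag{1}
$$

### 1.2 Results

Set
$$A=\chi+2\xi+\frac1{2\xi},\qquad B=\chi-\alpha+\tau .$$

**Theorem 1 (invariance).** *For every test functional $G$, we have $\mathcal LG\in L^1(\rho)$ and*
$$\int\mathcal LG\,d\rho=\int\Big[2\pi\int_{\mathbb U}(A\,\Lambda DG+B\,DG)\,d\mu+\frac{\xi^2-\tau^2}{2}\,|\mu|\,G-\beta\int_{\mathbb U}DG\,d\theta\Big]d\rho .\tag{2}$$
*In particular, $\int\mathcal LG\,d\rho=0$ for all $G$ if*
$$2\xi+\frac1{2\xi}=-\chi,\qquad -2\pi c=\chi-\alpha,\qquad \xi^2=(2\pi c)^2,\qquad\beta=0.\tag{3}$$

**Theorem 2 (Dirichlet form).** *Assume (3). For all test functionals $F$ and $G$,*
$$
\begin{aligned}
-\int F\,\mathcal LG\,d\rho={}&2\pi^2\int\!\!\int_{\mathbb U}\Big[DF\,DG+\big(\widetilde{DF}\,DG-DF\,\widetilde{DG}\big)^{\sim}\Big]d\mu\,d\rho\\
&+\frac{\xi-\tau}{4}\int\Big(G\int_{\mathbb U}DF\,d\theta-F\int_{\mathbb U}DG\,d\theta\Big)|\mu|\,d\rho .
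\end{aligned}\tag{4}
$$

**Proposition 3 (converse).** *If $\int\mathcal LG\,d\rho=0$ for all test functionals with compactly supported $\psi$, then (3) holds.*

Pure gravity is the solution $\xi=-\tau=1/\sqrt6$, $\chi=-5/\sqrt6$, $\alpha=-\sqrt6$, $\beta=0$ of (3). As in [DF], these are statements about the operator $\mathcal L$. They do not construct a process with this generator.

### 1.3 Previous work and what is new

Theorem 1 is [DF, Theorem 14]. Theorem 2 in the pure gravity case is [DF, Theorem 17]. Two constants are misprinted in those statements; see §4.3.

The only complete proof I know is the original one. It has five parts:

1. The generator is rewritten in terms of boundary integrals (Lemma 8).
2. The transport term is represented by a kernel $V_p(w,w')$, which is approximated by kernels of finite rank (Lemma 10).
3. An infinite-dimensional integration by parts, which also differentiates the chaos, is evaluated through contraction identities for $V_p$ (Lemma 11).
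4. A leftover term is handled by rotation invariance and another integration by parts (Lemma 13).
5. Integrability is deduced from higher moments of the chaos and Fernique's theorem (Lemma 15).

A second derivation, in [DF, §5.3], also uses $V_p$ and is described there as formal.

The proof below removes the chaos at the start, using the rooted (Peyrière) measure; see [A, Lemma 2.1]. What remains is a computation with finitely many Gaussian variables and two real variables. It needs no kernel $V_p$, finite-rank approximation, contraction identities, derivatives of the chaos or higher moments of the chaos. The proof of Theorem 1 does not use harmonic conjugation on the circle either. Theorem 2 follows from the same three steps and the product rule, for every solution of (3). The new contributions are this proof and Proposition 3.

Two ideas are borrowed.

- Rooting the chaos at the growth point is the mechanism behind the stationarity of quantum Loewner evolution, due to Miller and Sheffield [MS]. They combine it with a radial version of Sheffield's reverse SLE/GFF coupling [S]. Identity (11) below is a form of the Green function variation used in those couplings.
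- The appendix of [DF] uses the Cameron–Martin shift to reprove their Lemma 13. Our step (13) is essentially that observation.

The stationarity results of [MS], and the recent ones of Ang and Mithal [AM], concern subsequential limits of processes built from SLE. We use neither SLE nor those results.

### 1.4 Inputs

Apart from calculus, we use two standard facts.

**Gaussian identities.** Let $(Y,Z_1,\dots,Z_n)$ be a centred Gaussian vector, and let $f$ be $C^1$ and bounded, with bounded gradient. Then
$$\mathbb E\big[e^{Y-\mathbb E[Y^2]/2}f(Z)\big]=\mathbb E f\big(Z+\mathbb E[YZ]\big),\qquad \mathbb E[Yf(Z)]=\sum_i\mathbb E[YZ_i]\,\mathbb E[\partial_if(Z)].$$
These are the Cameron–Martin formula and Gaussian integration by parts.

**Existence of the chaos.** The finite random measure $M$ exists, and $M_\varepsilon(I)\to M(I)$ in $L^1$ for every arc $I$. This is [B, Theorem 1.1], applied on short arcs to the boundary field $-X/\sqrt2$, in dimension $1$ and with parameter $\sqrt2\,\xi<\sqrt2$. The existence of $M$ is already needed to state the theorems.

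## 2. Proof of Theorem 1

For a test functional $G$, write
$$G'[u]=\sum_j\psi_j\,(g_j,u),\qquad G''[u_1,u_2]=\sum_{i,j}\psi_{ij}\,(g_i,u_1)(g_j,u_2).$$

### Step 1. Growth at a single point

For $w\in\mathbb U$, define the following functions of $z\in\mathbb D$, suppressing $w$ from the notation:
$$k=\frac{2z}{w-z}=2\sum_{n\ge1}(z\bar w)^n,\qquad a=\operatorname{Re}k,\qquad b=\operatorname{Im}k,\qquad \ell=\operatorname{Re}(zk').$$
The definition of $g^*$ and the series for $k$ give
$$G'[1+a]=2\pi\,DG(w),\qquad G'[\ell]=2\pi\,\Lambda DG(w),\qquad G'[1]=\int_{\mathbb U}DG\,d\theta.\tag{5}$$

The Loewner vector field at $w$ is $v=L_{\delta_w}=z(1+k)$. Let $Tu=2\operatorname{Re}(v\,\partial_zu)$ be the derivative along $v$, so that $T\operatorname{Re}S=\operatorname{Re}(vS')$ for holomorphic $S$. We have $\operatorname{Re}v'=1+a+\ell$. Also $(D_{\delta_w}g,h)=-(g,Th)$, because $g$ has compact support. Hence (1) reads
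$$
\begin{gathered}
\mathcal LG=\int_{\mathbb U}\mathcal L_wG\,\mu(dw)-\beta G'[1],\\
\mathcal L_wG=G'\big[-Th+(\chi-\alpha)(1+a)+\chi\ell\big]+\tfrac12G''[1+a,1+a].
\end{gathered}\tag{6}
$$

### Step 2. Root the chaos

Let $s(z)=-\xi C(z,w)=2\xi\log|1-z\bar w|$. For nonnegative or integrable $\Phi(h,w)$,
$$\langle\Phi\rangle:=\int\!\!\int_{\mathbb U}\Phi(h,w)\,\mu(dw)\,\rho(dh)=\int_0^{2\pi}\!\!\int_{\mathbb R}e^{-(\xi+\tau)m}\,\mathbb E\,\Phi(m+X+s,w)\,dm\,d\theta.\tag{7}$$

To see this, let $I$ be an arc, and let $\Psi(X)$ be a bounded smooth function, with bounded gradient, of finitely many pairings $(g,X)$. The Cameron–Martin formula gives
$$\mathbb E[M_\varepsilon(I)\Psi(X)]=\int_I\mathbb E\,\Psi\big(X-\xi\,\mathbb E[X(\cdot)X_\varepsilon(w)]\big)\,d\theta .$$
Letting $\varepsilon\to0$ yields $\mathbb E[M(I)\Psi(X)]=\int_I\mathbb E\,\Psi(X+s)\,d\theta$. The functions $\Psi(X)\mathbf 1_I(w)$ determine finite measures on pairs $(X,w)$. Integrating over $m$ therefore gives (7).

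Formula (7) also settles integrability. Pairings of a fixed $g\in C_c^\infty(\mathbb D)$ with $a,b,\ell,s,Ts$ are bounded uniformly in $w$. So at $h=m+X+s$, each derivative of $\psi$ of order at most two is bounded, for every $R>0$, by
$$C_R\exp\big(R\,|(g_1,X)|-R\,|(g_1,1)|\,|m|\big).$$
Every integrand in §§2–3 is a finite sum of terms, each consisting of such a derivative, a bounded factor, and at most one Gaussian factor $(g_j,TX)$. The variance of the last factor is bounded in $w$. Taking $R\,|(g_1,1)|>\xi+|\tau|$ shows that all these integrals converge absolutely and that there are no boundary terms at $m=\pm\infty$. The same bound without the shift $s$ gives $G,G'[1]\in L^1(\rho)$.

### Step 3. The algebra

We have $s=\operatorname{Re}S$ with $S=2\xi\log(1-z\bar w)$ and $zS'=-\xi k$. On holomorphic functions of $z\bar w$ we have $\partial_\theta=-iz\partial_z$. Also $k+k^2=2zk'-k$. Therefore
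$$\partial_\theta s=-\xi b,\qquad \partial_\theta b=-\ell,\qquad Ts=-\xi\operatorname{Re}(k+k^2)=\xi(a-2\ell).\tag{8}$$

For $z,y\in\mathbb D$ put $t=\bar zy$. Differentiating $C$ in its second variable gives
$$N(z,y):=\mathbb E[X(z)\,TX(y)]=\operatorname{Re}\Big[\frac{2t}{1-t}\big(1+k(y)\big)\Big].\tag{9}$$
The rational identity behind both theorems is
$$\frac{2t}{1-t}\Big(2+\overline{k(z)}+k(y)\Big)=\overline{k(z)}\,k(y).\tag{10}$$
It holds because both sides equal $4t/\big((1-\bar zw)(1-y\bar w)\big)$. Its real part is
$$N(z,y)+N(y,z)=a(z)a(y)+b(z)b(y).\tag{11}$$

### Step 4. Integrate by parts in each variable of (7)

*In $X$.* Fix $m$ and $w$, and note that $Th=TX+Ts$. By Gaussian integration by parts, the symmetry of $\psi_{ij}$, and (11),
$$\mathbb E\,G'[TX]=\sum_{i,j}\mathbb E[\psi_{ij}]\iint g_i(z)N(z,y)g_j(y)=\tfrac12\,\mathbb E\big[G''[a,a]+G''[b,b]\big].$$
Together with (8), this gives
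$$\langle G'[Th]\rangle=\big\langle\xi G'[a-2\ell]+\tfrac12G''[a,a]+\tfrac12G''[b,b]\big\rangle.\tag{12}$$

*In $\theta$.* Fix $m$ and $X$, and evaluate $G'[b]$ at $h=m+X+s$. By (8), its $\theta$-derivative is $-G'[\ell]-\xi G''[b,b]$. This integrates to zero over the circle, so
$$\langle G''[b,b]\rangle=-\xi^{-1}\langle G'[\ell]\rangle.\tag{13}$$

*In $m$.* The weight in (7) is $e^{-(\xi+\tau)m}$, so
$$\langle G''[1,a+\tfrac12]\rangle=(\xi+\tau)\langle G'[a+\tfrac12]\rangle,\qquad \langle G'[1]\rangle=(\xi+\tau)\langle G\rangle.\tag{14}$$

Now insert (12) into (6). The second-order terms become
$$\tfrac12G''[1+a,1+a]-\tfrac12G''[a,a]-\tfrac12G''[b,b]=G''[1,a+\tfrac12]-\tfrac12G''[b,b].$$
These are exactly the terms evaluated in (13) and (14). Hence $\langle\mathcal L_wG\rangle=\langle G'[U]\rangle$, where
$$
\begin{aligned}
U&=\xi(2\ell-a)+(\chi-\alpha)(1+a)+\chi\ell+(\xi+\tau)\big(a+\tfrac12\big)+\frac{\ell}{2\xi}\\
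&=A\ell+B(1+a)+\frac{\xi-\tau}2 .
\end{aligned}\tag{15}
$$
By the second identity in (14), the constant $\frac12(\xi-\tau)$ contributes $\frac12(\xi^2-\tau^2)\langle G\rangle$. By (5) and (6), this is (2). ∎

## 3. Proof of Theorem 2

Let $F(h)=\varphi\big((f_1,h),\dots,(f_r,h)\big)$. For a kernel $K$ on $\mathbb D^2$, write
$$K[F,G]=\sum_{i,j}\varphi_i\psi_j\iint f_i(z)K(z,y)g_j(y).$$
Repeat Step 4 with the factor $F$ present. The product rule adds one term to each integration by parts:
$$
\begin{aligned}
\langle FG'[Th]\rangle&=\big\langle F\big(\xi G'[a-2\ell]+\tfrac12G''[a,a]+\tfrac12G''[b,b]\big)\big\rangle+\langle N[F,G]\rangle,\\
\langle FG''[b,b]\rangle&=-\xi^{-1}\langle FG'[\ell]\rangle-\langle F'[b]\,G'[b]\rangle,\\
\langle FG''[1,a+\tfrac12]\rangle&=(\xi+\tau)\langle FG'[a+\tfrac12]\rangle-\langle F'[1]\,G'[a+\tfrac12]\rangle .
\end{aligned}
$$
Since $\beta=0$, we obtain
$$
\begin{gathered}
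-\int F\,\mathcal LG\,d\rho=\langle\Gamma[F,G]\rangle-\langle FG'[U]\rangle,\\
\Gamma(z,y)=N(z,y)-\tfrac12b(z)b(y)+a(y)+\tfrac12 .
\end{gathered}\tag{16}
$$

**The term with $U$.** Under (3), we have $U=\frac12(\xi-\tau)$. Integration by parts in $m$ gives
$$(\xi-\tau)\langle FG'[1]+GF'[1]\rangle=(\xi^2-\tau^2)\langle FG\rangle=0.$$
Hence $-\langle FG'[U]\rangle=\frac14(\xi-\tau)\langle GF'[1]-FG'[1]\rangle$. By (5), this is the second line of (4).

**The term with $\Gamma$.** Regard $P_z=1+a(z)$ as a function of $w$. By (11) and (9), we have $2\Gamma(z,y)=P_zP_y+J$, where
$$J=N(z,y)-N(y,z)+a(y)-a(z)=\operatorname{Re}\Big[\frac{1+t}{1-t}\big(k(y)-\overline{k(z)}\big)\Big].$$
As a function of $w$, $k$ has only negative frequencies. Harmonic conjugation therefore multiplies $k$ by $i$ and $\bar k$ by $-i$. In particular $\widetilde{P_z}=-b(z)$. By (10),
$$\widetilde{P_z}P_y-P_z\widetilde{P_y}=\operatorname{Im}\Big[\big(1+\overline{k(z)}\big)\big(1+k(y)\big)\Big]=\operatorname{Im}\Big[\frac{1+3t}{1-t}+\frac{1+t}{1-t}\big(\overline{k(z)}+k(y)\big)\Big].$$
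Since $t$ does not depend on $w$, the harmonic conjugate of the right side is $J$. Thus
$$2\Gamma(z,y)=P_zP_y+\big(\widetilde{P_z}P_y-P_z\widetilde{P_y}\big)^{\sim}.$$
Integrate this against $\sum_i\varphi_if_i(z)$ and $\sum_j\psi_jg_j(y)$. These integrations commute with conjugation, because the Fourier series converge geometrically, uniformly on the supports. By (5), they replace $P_z$ by $2\pi DF$ and $P_y$ by $2\pi DG$. So $\langle\Gamma[F,G]\rangle$ is the first line of (4). ∎

## 4. Complements

### 4.1 The formulation with a bulk free field

The introduction of [DF] states the invariance theorem for $\mathcal L$, as we did. In the body of that paper it is stated for functionals that also involve an independent zero-boundary free field $\phi$. We check that Theorem 1 contains this version too.

The covariance of $\phi$ is $C_0(z,y)=-\log|z-y|-\frac12C(z,y)$. Take $\psi^0\in C_c^\infty(\mathbb R^n)$ and $g_j\in C_c^\infty(\mathbb D\setminus\{0\})$ with $(g_1,1)\ne0$. Set
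$$G(h)=\mathbb E_\phi\,\psi^0\Big(\big(g_j,\ \phi+h+\alpha\log|\cdot|\big)_{j\le n}\Big).$$
This has the form of §1.1, with $\psi(x)=\mathbb E\,\psi^0(x+Z)$ for a Gaussian vector $Z$. Each derivative of $\psi$ is bounded by $C_Re^{-R|x|}\,\mathbb Ee^{R|Z|}$, so $G$ is a test functional.

The integrand in the invariance condition of [DF, Proposition 6] is (1) with two replacements:
$$-2\pi\int g_j^*\,d\mu\ \longrightarrow\ (D_\mu g_j,\log|\cdot|),\qquad 2\pi^2\int g_i^*g_j^*\,d\mu\ \longrightarrow\ \iint g_i(z)\,C_0(z,y)\,D_\mu g_j(y).$$
Neither replacement changes (1). To see this, recall that $(D_{\delta_w}g,u)=-(g,Tu)$. This remains valid for the logarithmic kernels here, whose gradients are locally integrable.

For the first replacement, it suffices that $T\log|z|=1+a$. For the second, the symmetry of $\psi_{ij}$ reduces the claim to Hadamard's formula $-(T_z+T_y)C_0=P_zP_y$. Since $v=-z-2w+2w^2/(w-z)$, we have
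$$\frac{v(z)-v(y)}{z-y}=1+k(z)+k(y)+\tfrac12k(z)k(y).$$
Combining this with (11) proves the formula:
$$-(T_z+T_y)C_0=\operatorname{Re}\frac{v(z)-v(y)}{z-y}+\frac{a(z)a(y)+b(z)b(y)}2=\big(1+a(z)\big)\big(1+a(y)\big).$$
So the integrand is $\mathcal LG$, and (2) evaluates its integral for all values of the parameters.

### 4.2 Proof of Proposition 3

Put $Q_0=(\xi+\tau)\big(B+\frac12(\xi-\tau)\big)$. By (15) and integration by parts in $m$, the hypothesis says that
$$\langle G'[A\ell+Ba]\rangle+Q_0\langle G\rangle-\beta\tau\int G\,d\rho=0.\tag{17}$$
Choose a radial $g_0\ge0$ in $C_c^\infty(\mathbb D\setminus\{0\})$ with integral $1$. Then $(g_0,h)=h(0)=m$. For $n\ge1$, pairing $h$ with a suitable multiple of $g_0\operatorname{Re}z^n$ gives the coefficient $x_n(h)$ of $\operatorname{Re}z^n$ in $h$.

First take $G=\psi(m)$. Since $a$, $\ell$ and $s$ vanish at $0$, equation (17) becomes
$$\int\psi(m)\big(2\pi Q_0e^{-\xi m}-\beta\tau\big)e^{-\tau m}\,dm=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R).$$
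Hence $Q_0=\beta\tau=0$.

Next take $G=\psi(m)\,\eta(x_n(h))$, with $\psi,\eta\in C_c^\infty(\mathbb R)$ and $\psi\ge0$ nonzero. We have
$$x_n(a)=2\cos n\theta,\qquad x_n(\ell)=2n\cos n\theta,\qquad x_n(s)=-\tfrac{2\xi}n\cos n\theta.$$
So (17) gives
$$(An+B)\int_0^{2\pi}\cos n\theta\ \,\mathbb E\,\eta'\Big(x_n(X)-\frac{2\xi}n\cos n\theta\Big)\,d\theta=0.$$
Let $\eta(x)=x^2\zeta(x/R)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. As $R\to\infty$, the integral tends to $-4\pi\xi/n\neq0$ by dominated convergence. Thus $An+B=0$ for all $n\ge1$, so $A=B=0$.

Now $Q_0=0$ gives $\tau^2=\xi^2\ne0$, and then $\beta\tau=0$ gives $\beta=0$. These are the conditions (3). ∎

### 4.3 Two constants in [DF]

Our formulas differ from the statements in the arXiv version of [DF] in two constants. Neither affects the conditions (3).

1. The display in [DF, Theorem 14] corresponds to (2) divided by $2\pi$. In that normalisation, the coefficient of $|\mu|G$ should be $(\xi^2-\tau^2)/(4\pi)$. It is printed as $(\xi^2-\tau^2)/2$.
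2. In pure gravity, the last coefficient in (4) is $\xi/2$. This agrees with the last line of the proof of [DF, Theorem 17], which has $\pi\xi$ in front of circle averages. The statement of that theorem prints $2\pi^2\xi$.

Both constants can be checked directly from (1). Take $\beta=0$, $F=\varphi(m)$ and $G=\psi(m)$. Then
$$DG=\frac{\psi'}{2\pi},\qquad \mathcal LG=|\mu|\big((\chi-\alpha)\psi'+\tfrac12\psi''\big),\qquad \mathbb E|\mu|=2\pi e^{-\xi m}.$$
If $B=0$, integration by parts in $m$ gives $\int\mathcal LG\,d\rho=\frac12(\xi^2-\tau^2)\int|\mu|G\,d\rho$, as in (2). If also $\tau=-\xi$, it gives
$$-\int F\,\mathcal LG\,d\rho=2\pi\int_{\mathbb R}\Big[\tfrac12\varphi'\psi'+\tfrac\xi2\big(\psi\varphi'-\varphi\psi'\big)\Big]dm,$$
as in (4).
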